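# Rows and columns: a short proof of the optimal trade-off for scheduling with output advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christodoulou, Sgouritsa and Vlachos proved that a $\beta$-consistent weighted VCG mechanism for $n$ unrelated machines, advised only by a recommended schedule, has robustness $\Omega(n^2/\beta)$, and that this order is attained. We give a shorter proof, which also finds the exact trade-off. Arrange $n^2$ jobs in a square and write one weight ratio in each cell. Robustness bounds the row sums, and consistency bounds the column sums of the reciprocals. Cauchy–Schwarz then shows that the robustness $R$ satisfies $(\beta-1)(R-1)\ge(n-1)^2$, which is best possible.

## 1. Setting and results

There are $n\ge2$ machines and $m$ jobs. Job $j$ costs $t_{ij}\ge0$ on machine $i$. An allocation $\sigma$ maps jobs to machines. Its makespan is
$$C(t,\sigma)=\max_i\sum_{j:\,\sigma(j)=i}t_{ij},$$
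and $\mathrm{OPT}=\min_\sigma C(t,\sigma)$. The mechanism is given a recommended allocation $h$, the *advice*. When $\mathrm{OPT}>0$, the *quality* of the advice is $\rho=C(t,h)/\mathrm{OPT}$.

As in [1], a *weighted VCG mechanism* chooses weights $r_{ij}>0$ that may depend on $h$ but not on $t$. It gives each job $j$ to a machine minimizing $r_{ij}t_{ij}$, breaking ties by any fixed order. Paying each winner its threshold bid makes it strategyproof.

For $\beta,R\ge1$, the mechanism is *$R$-robust* if its makespan is at most $R\cdot\mathrm{OPT}$ for all $t$ and $h$. It is *$\beta$-consistent* if its makespan is at most $\beta\cdot\mathrm{OPT}$ whenever $h$ is optimal for $t$.

### Previous results

Christodoulou, Sgouritsa and Vlachos [1] introduced the mechanism AllocationScaledGreedy. It sets $r_{ij}=1$ if $h(j)=i$ and $r_{ij}=w$ otherwise, for a parameter $w\ge1$. We call it $A_w$. Taking $w=n/\lambda$ with $1\le\lambda\le n$, they proved the following.

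- **Upper bound** [1, Theorem 3]. $A_w$ is $(1+\frac{n-1}{n}\lambda)$-consistent and $n^2/\lambda$-robust.
- **Dependence on quality** [1, Theorem 4]. Its approximation ratio is at most $\min\{(\lambda+1)\rho,\ n+\rho,\ n^2/\lambda\}$, and this is tight up to a constant factor.
- **Optimality** [1, Theorem 5]. For $2\le\beta\le n$, every $\beta$-consistent weighted VCG mechanism has robustness $\Omega(n^2/\beta)$. The proof uses $n^2$ jobs.

We take this trade-off as the main theorem of [1], and optimality is its hard part. That paper's results on facility location, house allocation and auctions are independent of it and are not treated here.

The only earlier proof of optimality that I know is the one in [1]. It first counts the weight ratios that are at least $n/(2\beta)$. It then uses the pigeonhole principle to find a block of jobs containing many of them, extracts a large matching using Kőnig's theorem, and builds a second instance on that matching. The resulting bound is
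$$\Big(\frac{\beta+1}{2\beta}\,n-1\Big)\frac{n}{2\beta},$$
which is about $n^2/(4\beta)$ for large $\beta$.

Without advice, the best ratio of a deterministic strategyproof mechanism is $n$ [2, 3]. Richer predictions allow constant consistency with $O(n)$ robustness [4, 5]. When the whole cost matrix is predicted, Chan, Lin and Wang [6] show that the best robustness of a weighted mechanism is exactly $\max\{n,(n-1)\beta/(\beta-1)\}$. These results do not give the quadratic bound for output advice.

### What is new

**Theorem 1.** *Let $m\ge n^2$. Every $\beta$-consistent, $R$-robust weighted VCG mechanism satisfies*
$$\beta R\ge n^2\qquad\text{and}\qquad(\beta-1)(R-1)\ge(n-1)^2 .$$

This contains [1, Theorem 5], for the same mechanisms and the same number of jobs. The proof, in Section 2, uses one type of instance and the Cauchy–Schwarz inequality. It needs no threshold, counting argument, pigeonhole step or matching theorem.

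For completeness, Section 3 proves the other two statements.

**Theorem 2.** *Let $w\ge1$.*

*(a) On advice of quality $\rho$, the approximation ratio of $A_w$ is at most*
$$\min\Big\{\Big(1+\frac{n-1}{w}\Big)\rho,\ \ n+\rho,\ \ 1+(n-1)w\Big\}.$$
*In particular, it is at most $G=\min\{(1+n/w)\rho,\ n+\rho,\ nw\}$.*

*(b) For every $\rho\ge1$, the supremum of the ratio over instances with $n$ jobs and quality exactly $\rho$ is at least $G/2$.*

Setting $w=n/\lambda$ gives [1, Theorems 3 and 4]. Setting $w=(n-1)/(\beta-1)$ in part (a) matches Theorem 1 exactly.

**Corollary 3.** *For $m\ge n^2$ and $1<\beta\le n$, the best robustness of a $\beta$-consistent weighted VCG mechanism is exactly*
$$1+\frac{(n-1)^2}{\beta-1},$$
*and AllocationScaledGreedy attains it.*

**Credit.** The star instances used below are standard. The last instance in the proof of [1, Theorem 5] is a star. Stars with a loop, found inside a clique of jobs, are central to the work of Christodoulou, Koutsoupias and Kovács [3]. Sums of weight ratios along a matching appear in [6], and our balanced advice is the one used in [1].

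The new step is to fix in advance a single rival machine for each job. The same $n^2$ numbers are then controlled by robustness along rows and by consistency along columns, so no matching has to be found.

Theorem 2(a) is the argument of [1] with one term estimated more carefully. Theorem 2(b) merges the constructions of [1] into a single instance.

## 2. Proof of Theorem 1

**Star lemma.** *Fix advice $h$, and let $r$ be the weights chosen for it by a $\beta$-consistent, $R$-robust weighted VCG mechanism. For a machine $c$ and distinct jobs $j_1,\dots,j_n$, put*
$$S=\sum_{k=1}^n\frac{r_{k,j_k}}{r_{c,j_k}}.$$
*Then $S\le R$. If $h(j_k)=k$ for every $k$, then also $S\le\beta$.*

*Proof.* Let $0<\theta<1$, and let $H\ge2$ exceed every ratio of two weights. Let job $j_k$ cost

- $1$ on machine $k$;
- $\theta\,r_{k,j_k}/r_{c,j_k}$ on machine $c$, if $k\ne c$;
- $H$ on every other machine.

All other jobs cost $0$ everywhere.

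Job $j_c$ costs at least $1$ on every machine. So any allocation that sends each $j_k$ to $k$ is optimal, with makespan $1$. In particular, $h$ is optimal if $h(j_k)=k$ for every $k$.

Machine $c$ has the strictly smallest weighted cost for every $j_k$. It therefore receives them all, and its load is at least $\theta S$. Hence $\theta S\le R$, and $\theta S\le\beta$ if $h$ is optimal. Let $\theta\to1$. ∎

*Proof of Theorem 1.* Label $n^2$ of the jobs by the ordered pairs $(a,b)$ of machines. Recommend job $(a,b)$ to machine $a$, and recommend any further jobs arbitrarily. Put
$$x_{ab}=\frac{r_{b,(a,b)}}{r_{a,(a,b)}}.$$

Apply the lemma to row $a$, with $c=a$ and $j_k=(a,k)$. Apply it also to column $b$, with $c=b$ and $j_k=(k,b)$, where $h(j_k)=k$. This gives
$$\sum_b x_{ab}\le R\quad\text{for every }a,\qquad\qquad\sum_a\frac1{x_{ab}}\le\beta\quad\text{for every }b.$$
By Cauchy–Schwarz,
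$$nR\cdot n\beta\ \ge\ \Big(\sum_{a,b}x_{ab}\Big)\Big(\sum_{a,b}\frac1{x_{ab}}\Big)\ \ge\ n^4 .$$
Since $x_{aa}=1$, the same computation over the pairs $a\ne b$ gives
$$n(R-1)\cdot n(\beta-1)\ \ge\ n^2(n-1)^2 .\qquad∎$$

## 3. Proof of Theorem 2

**(a)** Fix a machine $i$. If it wins job $j$, then for every machine $k$,
$$t_{ij}\le\frac{r_{kj}}{r_{ij}}\,t_{kj}.$$
Given an allocation $\sigma$, apply this with $k=\sigma(j)$ and group the jobs won by $i$ according to $k$. In each of the $n$ groups, the costs $t_{kj}$ sum to at most $C(t,\sigma)$.

- Take $\sigma=h$. The factor $r_{kj}/r_{ij}$ is $1$ for $k=i$ and $1/w$ otherwise. So the load of $i$ is at most $(1+(n-1)/w)\,C(t,h)$.
- Take $\sigma$ optimal. The factor is $1$ for $k=i$ and at most $w$ otherwise. So the load is at most $(1+(n-1)w)\,\mathrm{OPT}$.
- The jobs recommended to $i$ contribute at most $C(t,h)$. For the other jobs $r_{ij}=w$, so the factor is at most $1$. Taking $\sigma$ optimal, these contribute at most $n\cdot\mathrm{OPT}$.

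These are the three bounds.

**(b)** Put $q=\min\{\lceil\rho/w\rceil,\ n-1\}$ and
$$L=\min\{qw,\rho\}+(n-q)\min\{1,\rho/w\}.$$
Then $L>1$. Choose $\theta$ with $1/L<\theta<1$.

The jobs are $1,\dots,n$. Recommend jobs $1,\dots,q$ to machine $1$, and each job $j>q$ to machine $j$. All costs are $1$ except
$$t_{1j}=\theta\min\{w,\rho/q\}\quad(j\le q),$$
$$t_{1j}=\theta\min\{1,\rho/w\}\quad\text{and}\quad t_{jj}=\rho\quad(j>q).$$

Machine $1$ has the strictly smallest weighted cost for every job, so the mechanism's makespan is $\theta L>1$. Any other allocation puts some job on another machine, at cost at least $1$. The cyclic shift that sends job $j<n$ to machine $j+1$, and job $n$ to machine $1$, has makespan $1$. Hence $\mathrm{OPT}=1$.

Under the advice, no load exceeds $\rho$ and machine $n$ has load $\rho$. So the quality is exactly $\rho$, and the ratio tends to $L$ as $\theta\to1$. It remains to check that $L\ge G/2$.

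- If $\rho\le w$, then $q=1$ and $L=(1+(n-1)/w)\rho\ge\frac12(1+n/w)\rho$.
- If $w<\rho\le(n-1)w$, then $L=n+\rho-q\ge\frac12(n+\rho)$, because $q\le n-1$ and $q\le\rho+1$.
- If $\rho>(n-1)w$, then $q=n-1$ and $L=1+(n-1)w\ge\frac12nw$. ∎

## 4. A complement: prescribed advice

The proofs above are complete without this section.

Theorem 5 of [1] opens with the words "Given any recommendation". Robustness is defined there as a maximum over recommendations, and the proof chooses one particular recommendation, as ours does. One may still ask whether the bound holds for each recommendation separately. It does not, and the same method shows what does hold.

Fix $h$, and measure consistency and robustness for this $h$ only. Put
$$d_a=\min\{n,\ |h^{-1}(a)|\},\qquad D=\sum_a d_a .$$

**Proposition 4.** *If weights are $\beta$-consistent and $R$-robust for $h$, then $R\ge D/(2\beta)$. Conversely, for every $\beta>1$ there are weights that are $\beta$-consistent and $\big(2n+\frac{D}{\beta-1}\big)$-robust for $h$.*

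Thus every recommendation with $D=\Omega(n^2)$ forces robustness $\Omega(n^2/\beta)$. By contrast, recommending all jobs to one machine allows consistency $2$ with robustness $3n$.

*Proof.* The star lemma remains true when $k$ ranges over any subset of the machines, which need not contain $c$. The claim is trivial if $S\le1$, so assume $S>1$ and take $\theta>1/S$. The job $j_c$ was needed only to show $\mathrm{OPT}\ge1$. This still holds: an allocation either puts some $j_k$ on a machine other than $c$, at cost at least $1$, or gives $c$ load at least $\theta S>1$.

Below, $a$ ranges over the machines with $d_a\ge1$.

*Lower bound.* For each $a$, split the $n$ machines into $\lceil n/d_a\rceil\le2n/d_a$ groups of size at most $d_a$. For each machine $b$, let $(a,b)$ denote a job recommended to $a$, chosen so that machines in the same group get different jobs. Define $x_{ab}$ as before.

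Applying the lemma to each group, with $c=a$, gives $\sum_bx_{ab}\le2nR/d_a$. By Cauchy–Schwarz,
$$\sum_b\frac1{x_{ab}}\ge\frac{nd_a}{2R}.$$
Applying the lemma to column $b$ gives $\sum_a1/x_{ab}\le\beta$. Summing in both ways yields $nD/(2R)\le n\beta$.

*Upper bound.* Give each job recommended to $a$ weight $1$ on machine $a$, and weight
$$w_a=1+\frac{D}{(\beta-1)d_a}$$
on every other machine. As in Theorem 2(a), every load is at most $(1+\sum_a1/w_a)\,C(t,h)\le\beta\,C(t,h)$. This proves consistency.

For robustness, let $\mu_j=\min_kt_{kj}$. Each $\mu_j$ is at most $\mathrm{OPT}$, and $\sum_j\mu_j\le n\cdot\mathrm{OPT}$. Hence $\sum_{j:\,h(j)=i}\mu_j\le d_i\cdot\mathrm{OPT}$ for every machine $i$.

A job won by $i$ costs at most $w_i\mu_j$ if it is recommended to $i$, and $\mu_j$ otherwise. Jobs of the first kind, if there are any, contribute at most
$$w_id_i\cdot\mathrm{OPT}\le\Big(n+\frac D{\beta-1}\Big)\mathrm{OPT}.$$
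The others contribute at most $n\cdot\mathrm{OPT}$. ∎

As in [1], all the lower bounds here concern weighted VCG mechanisms. We make no claim about arbitrary strategyproof mechanisms.

## References

1. G. Christodoulou, A. Sgouritsa and I. Vlachos. Mechanism design augmented with output advice. NeurIPS 2024; arXiv:2406.14165. Theorem numbers refer to the June 2024 arXiv version.
2. N. Nisan and A. Ronen. Algorithmic mechanism design. *Games and Economic Behavior* 35 (2001), 166–196.
3. G. Christodoulou, E. Koutsoupias and A. Kovács. A proof of the Nisan–Ronen conjecture. STOC 2023; arXiv:2301.11905.
4. E. Balkanski, V. Gkatzelis and X. Tan. Strategyproof scheduling with predictions. ITCS 2023; arXiv:2209.04058.
5. R. Cole, A. Gupta and P. Jangir. Parsimonious predictions for strategyproof scheduling. NeurIPS 2025.
6. H. Chan, J. Lin and C. Wang. Consistency–robustness tradeoffs for strategyproof scheduling with predictions. arXiv:2609.14088, 2026.
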